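\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled]{algorithm2e}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Tight Bounds for Weakly Submodular Maximization\\ under a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a monotone set function with submodularity ratio $\gamma$ can be maximized under a matroid constraint. Let $t_\gamma$ solve $t-(1-\gamma)te^{-t}=\gamma$, and let $\alpha_\gamma=1-e^{-\gamma t_\gamma}$. For all $\gamma\le1/500$, we show that the optimal approximation ratio in the value oracle model is exactly $\alpha_\gamma=(1+o(1))\gamma^{3/2}$. The best previous guarantee was of order $\gamma^2\log(1/\gamma)$. For every $\gamma\in(0,1)$, we strictly improve that guarantee, and we prove that the ratio $1-e^{-\gamma}$ known for cardinality constraints is unattainable. For partition matroids we achieve $\alpha_\gamma$ for every $\gamma$, and prove it optimal for $\gamma\le1/16$. Our algorithms round the output of continuous greedy, and need no bound on the upper submodularity ratio.
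\end{abstract}

\section{Introduction}

Choosing a few predictors for a linear regression is a maximization problem whose objective is monotone but usually not submodular. Das and Kempe~\cite{DK} measured the failure of submodularity by the \emph{submodularity ratio} $\gamma$. They proved that the greedy algorithm is a $(1-e^{-\gamma})$-approximation under a cardinality constraint, which is optimal in the value oracle model~\cite{HFWK}.

Matroid constraints have proved harder. Chen, Feldman and Karbasi~\cite{CFK} obtained the ratio $(1+1/\gamma)^{-2}$. Thiery and Ward~\cite{TW} introduced an \emph{upper} submodularity ratio $\beta$, and gave a distorted local search with guarantee $\gamma^2(1-e^{-\phi})/\phi$, where $\phi=\gamma^2+\beta(1-\gamma)$. This tends to $1-1/e$ as $\gamma,\beta\to1$. Recently, Fu, Qiao, Tao, Wan and Zhang~\cite{FQ} removed the need for $\beta$ and obtained
\[
\rho_\gamma=1-e^{-\gamma s_\gamma},\qquad s_\gamma=\frac{\gamma}{2(1-\gamma)}\ln\frac{2-\gamma}{\gamma}.
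\]
Since $\phi\ge\gamma^2$ and $s_\gamma>\gamma$, this exceeds the local search guarantee for every $\beta$. For small $\gamma$, however, $\rho_\gamma$ has order $\gamma^2\log(1/\gamma)$, while the upper bound $1-e^{-\gamma}$ has order $\gamma$.

The obstacle is rounding. Continuous greedy readily finds a fractional solution of value $1-e^{-\gamma}$ times the optimum. But much of this value may come from complementarities between elements that no independent set contains together. Thiery and Ward asked whether such a solution can be rounded. We show that some loss is unavoidable, and determine it exactly for small $\gamma$.

\subsection{Our results}

Let $\opt(\gamma)$ be the supremum of the ratios that randomized polynomial-time algorithms achieve, in expectation, for all monotone $\gamma$-weakly submodular functions and all matroids. Define
\[
\eta(t)=t-(1-\gamma)te^{-t},\qquad \eta(t_\gamma)=\gamma,\qquad \alpha_\gamma=1-e^{-\gamma t_\gamma}.
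\]

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1)$.
\begin{enumerate}
\item If $\gamma\le1/500$, then $\opt(\gamma)=\alpha_\gamma$. In particular, $\opt(\gamma)=(1+o(1))\gamma^{3/2}$ as $\gamma\to0$.
\item For every $\gamma$, we have $\rho_\gamma<\opt(\gamma)<1-e^{-\gamma}$.
\item For partition matroids and every $\gamma$, ratios arbitrarily close to $\alpha_\gamma>\rho_\gamma$ are achievable. This is optimal if $\gamma\le1/16$.
\end{enumerate}
The upper bounds are unconditional: beating them requires exponentially many value queries, already for partition matroids.
\end{theorem}

As $\opt$ is nondecreasing, $\opt(\gamma)=\Theta(\gamma^{3/2})$ on all of $(0,1)$. We do not determine its exact value for $\gamma>1/500$, and the margin over $\rho_\gamma$ proved in part~2 is not explicit. Table~\ref{tab} compares the explicit bounds.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
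$\gamma$ & $0.001$ & $1/16$ & $0.5$ & $0.9$\\
\hline
Best bound of \cite{TW}, with $\beta=1/\gamma$ & $1.0\cdot10^{-6}$ & $0.0039$ & $0.200$ & $0.529$\\
$\rho_\gamma$ \cite{FQ} & $3.8\cdot10^{-6}$ & $0.0071$ & $0.240$ & $0.556$\\
$\alpha_\gamma$ & $3.1\cdot10^{-5}$ & $0.0148$ & $0.285$ & $0.570$\\
$1-e^{-\gamma}$ & $1.0\cdot10^{-3}$ & $0.0606$ & $0.393$ & $0.593$\\
\hline
\end{tabular}
\caption{The ratio $\alpha_\gamma$ is achieved for all matroids in the first column, and for partition matroids in all columns.}\label{tab}
\end{table}

All our algorithms stop continuous greedy at a time $t<1$ and then round without loss. Section~\ref{sec:part} does this for partition matroids with $t=t_\gamma$. Section~\ref{sec:contract} reaches the same $t$ in any matroid when $\gamma$ is small, by contracting one or two elements at a time. Section~\ref{sec:pipage} reaches some $t>s_\gamma$ for every $\gamma$. The upper bounds are in Section~\ref{sec:hard}. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:t} and Theorems~\ref{thm:part}, \ref{thm:contract}, \ref{thm:pipage} and~\ref{thm:hard}.

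By~\cite{DK,TW}, the $R^2$ objective and the Bayesian A-optimal design objective are $(\gamma,1/\gamma)$-weakly submodular for explicit spectral values of $\gamma$. We thus improve the guarantees of~\cite{TW,FQ} in terms of these values for both problems.

\subsection{Additional Related Work}

The standard greedy algorithm has no rank-independent guarantee for any $\gamma<1$~\cite{FW}, and its ratio is now known up to a constant factor~\cite{ZF}. Fu et al.~\cite{FQ} show that their algorithm can fall short of $1-e^{-\gamma}$. These negative results concern particular algorithms. For partition matroids, Zhang et al.~\cite{ZH} match the local search guarantee of~\cite{TW} through a continuous relaxation.

Small $\beta$ can help. Residual random greedy achieves $\gamma/(\gamma+\beta)$~\cite{TW}, and~\cite{FQ} improves on $\rho_\gamma$ when $\beta<2-\gamma$. These bounds are incomparable with ours in general, and both are at most $\rho_\gamma$ when $\beta=1/\gamma$.

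We use continuous greedy and pipage rounding from~\cite{AS,CCPV}. Contracting an element while removing one partner from each base of a decomposition is in the spirit of random order contention resolution~\cite{AW}. Our hard instances hide the optimum in a symmetric function, as in~\cite{HFWK,V}, and the slow interpolation that hides it is adapted from Vondr\'ak~\cite{V}.

\section{Preliminaries and Key Definitions}\label{sec:prelim}

Throughout, $\cM$ is a loopless matroid of rank $k$ on a set $X$ of $n$ elements, and $f:2^X\to\mathbb{R}_+$ is monotone with $f(\emptyset)=0$. Both are given by oracles, $O$ is an optimal base, and $\gamma\in(0,1)$ is fixed and known. The value of a multiset is the value of its support, and $f(Q\mid A)=f(A\cup Q)-f(A)$. The function $f$ is \emph{$\gamma$-weakly submodular} if
\begin{equation}\label{eq:ws}
\gamma f(Q\mid A)\le\sum_{e\in Q}f(e\mid A)\qquad\text{for all }A,Q.
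\end{equation}
This extends to multisets $Q$. For any random set $A$, the function $Q\mapsto\E f(Q\mid A)$ inherits all these properties.

For $y\in\mathbb{R}_+^X$, write $|y|=\sum_ey_e$, and let $R(y)$ be the random multiset whose multiplicities are independent Poisson variables with means $y_e$. Set
\[
F(y)=\E f(R(y)),\qquad\text{so that}\qquad\partial_eF(y)=\E f(e\mid R(y)).
\]
Let $h(1)=\gamma$, and $h(j)=j$ for every other integer $j\ge0$. If $\Pi_t$ is Poisson with mean $t$, then $\eta(t)=\E h(\Pi_t)$. Moreover,
\[
\eta'(t)=1-(1-\gamma)(1-t)e^{-t},\qquad \eta''(t)=(1-\gamma)(2-t)e^{-t}.
\]
Thus $\eta'$ increases from $\gamma$ to $1$ on $[0,1]$ and is at least $1$ afterwards, while $\eta''$ decreases on $[0,1]$.

The next two lemmas are proved in Appendix~\ref{app}. As explained there, all expectations used by our algorithms can be estimated by sampling to within $f(O)/\mathrm{poly}(n,1/\e)$.

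\begin{lemma}\label{lem:t}
We have $\gamma<s_\gamma<\sqrt{\gamma/(2-\gamma)}<t_\gamma<\sqrt\gamma$ and $t_\gamma>\sqrt\gamma-\gamma$.
\end{lemma}

\begin{lemma}[Continuous greedy]\label{lem:cg}
For $t\in(0,1]$ and $\e>0$, we can find in polynomial time bases $B_1,\dots,B_m$ such that $x=\frac1m\sum_j\one_{B_j}$ satisfies $F(tx)\ge(1-e^{-\gamma t}-\e)f(O)$ with high probability.
\end{lemma}

We say that \emph{rounding is possible at time $t$} if, given any such list of bases and any $\e>0$, we can find in polynomial time a base $B$ with $f(B)\ge F(tx)-\e f(O)$ with high probability. By Lemma~\ref{lem:cg}, this yields ratios arbitrarily close to $1-e^{-\gamma t}$.

\section{Partition Matroids}\label{sec:part}

\begin{theorem}\label{thm:part}
For every $\gamma\in(0,1)$, ratios arbitrarily close to $\alpha_\gamma$ are achievable for partition matroids.
\end{theorem}

The proof compares a Poisson sample with the best single element in it. The second bound below is needed in the next section.

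\begin{lemma}\label{lem:class}
Let $0<\mu=|y|\le1$ and $G=\max\{f(e):y_e>0\}$. Then
\[
F(y)\le\frac{\eta(\mu)}\gamma G\qquad\text{and}\qquad\sum_e\frac{y_e}\mu\,\partial_eF(y)\le\frac{\eta'(\mu)}\gamma G.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:class}]
Let $f_j$ be the expected value of $j$ independent draws from $y/\mu$. Then $f_0=0$, $f_1\le G$, and $f_j\le jG/\gamma$ by~\eqref{eq:ws}. Hence $f_j\le h(j)G/\gamma$ for all $j$. With $\pi_j(s)=e^{-s}s^j/j!$, the two left-hand sides are $\sum_{j\ge1}\pi_j(\mu)f_j$ and $\sum_{j\ge1}\pi_j'(\mu)f_j$. All coefficients are nonnegative, because $\pi_j'=\pi_{j-1}-\pi_j\ge0$ on $[0,1]$. Replacing $f_j$ by $h(j)G/\gamma$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
Suppose first that all capacities are one. Then $y=t_\gamma x$ has mass $t_\gamma$ on each block. We process the blocks in turn. Let $A$ consist of the elements chosen so far, together with the Poisson sample on all later blocks. From the current block, choose an element maximizing $\E f(e\mid A)$. Apply Lemma~\ref{lem:class} to $\E f(\cdot\mid A)$. Since $\eta(t_\gamma)=\gamma$, replacing the block's Poisson sample by this element does not decrease the expected value. So rounding is possible at time $t_\gamma$.

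A block of capacity $c$ can be replaced by $c$ copies of itself, each of capacity one. Evaluating a set of copies on the underlying elements preserves~\eqref{eq:ws} and the optimum.
\end{proof}

\section{Rounding by Contraction}\label{sec:contract}

\begin{theorem}\label{thm:contract}
If $\gamma\le1/500$, then rounding is possible at time $t_\gamma$ in every matroid.
\end{theorem}

In this section $t=t_\gamma$, so $t<0.045$ by Lemma~\ref{lem:t}. A \emph{state} consists of an independent set $S$, bases $B_1,\dots,B_m$ of $\cM/S$, and a vector $x\ge0$ on the non-loops of $\cM/S$, such that
\[
x(C)=\frac1m\sum_j|B_j\cap C|\qquad\text{for every parallel class $C$ of }\cM/S.
\]
In particular $x(C)\le1$. The \emph{value} of the state is $\E f(S\cup R(tx))$. A vector is \emph{proportional} if on each class it is a multiple of $x$.

Let $I$ be independent in $\cM/S$. Choose in each $B_j$ a base $B_j'$ of $\cM/(S\cup I)$, and let $d^I$ be the proportional vector with $d^I(C)=\frac1m\sum_j|(B_j\setminus B_j')\cap C|$ for all $C$. Then
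\[
0\le d^I\le x,\qquad |d^I|=|I|,\qquad d^I=x\text{ on each class spanned by }I.
\]
Every other class lies inside a class of $\cM/(S\cup I)$. So $S\cup I$, the sets $B_j'$ and the vector $x-d^I$ again form a state. We call this step \emph{contracting $I$}. For all single elements of a class $C$ we use the same sets $B_j'$, and write $d^C$ for the resulting vector.

\begin{algorithm}[h]
$S\gets\emptyset$, with $x,B_1,\dots,B_m$ from Lemma~\ref{lem:cg}\;
\While{$S$ is not a base of $\cM$}{
\ForEach{$I\subseteq\operatorname{supp}x$ independent in $\cM/S$ with $|I|\in\{1,2\}$}{estimate the value of the state obtained by contracting $I$\;}
contract the set with the largest estimate\;}
\Return{$S$}\;
\caption{\textsc{ContractionRounding}}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:key}
If $S$ is not a base, some contraction considered by Algorithm~\ref{alg} does not decrease the value.
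\end{lemma}

Replace $f$ by $f(\cdot\mid S)$, and put $y=tx$ and $z^I=td^I$. Contracting $I$ changes the value by
\begin{equation}\label{eq:change}
\E f\bigl(I\mid R(y-z^I)\bigr)-\bigl(F(y)-F(y-z^I)\bigr).
\end{equation}
From now on we consider only elements in the support of $y$. For each class $C$, define
\[
\mu_C=y(C),\qquad G_C=\max_{e\in C}\E f\bigl(e\mid R(y-z^C)\bigr),\qquad P_C=\sum_{e\in C}\frac{y_e}{\mu_C}\partial_eF(y),
\]
and let $G=\max_CG_C$ and $P=\max_CP_C$. Thus $G_C$ is the gain from contracting the best element of $C$, and $P_C$ is the marginal cost of removing mass from $C$.

Realize $R=R(y)$ as a unit-rate Poisson process on $\{(e,s):0<s\le y_e\}$. For $0\le z\le y$, say that $R$ \emph{avoids} $z$ if it has no point $(e,s)$ with $s\le z_e$. For a multiset $Q$, let
\[
\Psi(Q,z)=\E\bigl[f(Q\mid R)\,\one\{R\text{ avoids }z\}\bigr]=e^{-|z|}\,\E f\bigl(Q\mid R(y-z)\bigr).
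\]
The first expression shows that $\Psi$ is nonincreasing in $z$.

\begin{lemma}\label{lem:tools}
Let $0\le z\le z'\le y$.
\begin{enumerate}
\item If $z$ is proportional, then $F(y)-F(y-z)\le(e^{|z|}-1)P$.
\item $\Psi(Q,z)\le\Psi(Q,z')+\sum_r(z_r'-z_r)\Psi(Q+r,z)$.
\item If $|Q|=3$, then $\Psi(Q,0)\le4G/\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:tools}]
For part~1, note that $\partial_eF(y-sz)=e^{s|z|}\Psi(e,sz)\le e^{s|z|}\partial_eF(y)$, and that $\sum_ez_e\partial_eF(y)\le|z|P$. Integrate over $s\in[0,1]$.

For part~2, suppose that $R$ avoids $z$ but not $z'$. It then has a point $p=(r,s)$ with $z_r<s\le z_r'$, and monotonicity gives $f(Q\mid R)\le f(Q+r\mid R-p)$. Sum over all such points and apply the Mecke identity $\E\sum_{p\in R}\varphi(p,R-p)=\int\E\varphi(p,R)\,dp$.

For part~3, consider a sequence $Q=(q_1,\dots,q_i)$. Let $z_j$ be the coordinatewise maximum of $z^{q_1},\dots,z^{q_j}$, with $z_0=0$. Let $\psi(i,j)$ be the maximum of $\Psi(Q,z_j)$ over all such sequences. By~\eqref{eq:ws},
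\[
\gamma\Psi(Q,z_i)\le\sum_{l}\Psi(q_l,z_i)\le\sum_l\Psi(q_l,z^{q_l})\le iG\le3^{i/3}G.
\]
For $j<i$, part~2 and $|z_{j+1}-z_j|\le t$ give
\[
\psi(i,j)\le\psi(i,j+1)+t\,\psi(i+1,j).
\]
Let $W=\sup_{0\le j\le i}\psi(i,j)/(3^{i/3}\,1.1^{i-j})$, which is finite as $\psi\le f(X)$. Since $1/1.1+1.1\cdot3^{1/3}t<0.99$, the two displays give $W\le\max\{G/\gamma,\,0.99W\}$. Hence $W\le G/\gamma$, and $\psi(3,0)\le3\cdot1.1^3G/\gamma\le4G/\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose that contracting any independent pair decreases the value. We find a single element whose contraction does not.

For an independent pair $I$ we have $|z^I|=2t$. Then~\eqref{eq:change} and part~1 of Lemma~\ref{lem:tools} give $\Psi(I,z^I)\le(1-e^{-2t})P\le2tP$. By parts~2 and~3,
\begin{equation}\label{eq:pair}
\gamma\Psi(I,0)\le2t\gamma P+8tG.
\end{equation}

Fix a class $C$, and put $\mu=\mu_C$ and $\nu=t-\mu$. Let $z$ be the part of $z^C$ outside $C$, so that $|z|=\nu$. Apply Lemma~\ref{lem:class} to the function $\E f(\cdot\mid R(y-z^C))$ and the restriction of $y$ to $C$. This gives
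\begin{equation}\label{eq:own}
F(y-z)-F(y-z^C)\le\frac{\eta(\mu)}\gamma G_C,\qquad\sum_{e\in C}\frac{y_e}\mu\Psi(e,z)\le e^{-\nu}\frac{\eta'(\mu)}\gamma G_C.
\end{equation}
If $e\in C$ and $z_r>0$, then $\{e,r\}$ is independent. So part~2 of Lemma~\ref{lem:tools}, applied to $0\le z$, combines with~\eqref{eq:pair} and~\eqref{eq:own} to give
\begin{equation}\label{eq:PC}
\gamma P_C\le e^{-\nu}\eta'(\mu)G_C+\nu(2t\gamma P+8tG).
\end{equation}

We will choose the class by a weighted gain. Let $b=\eta''(t)/2$, so that $0.93<b<1$, and define
\[
\omega(\mu)=e^{-(t-\mu)}\bigl(\eta'(\mu)+b(t-\mu)\bigr),\qquad\Theta=\max_C\omega(\mu_C)G_C.
\]
On $[0,t]$ we have $2b\le\eta''\le2$, and therefore $bt\le\eta'(\mu)+b\nu\le\gamma+2t<0.092$. The lower bound gives $8tG\le8e^t\Theta/b\le9.1\,\Theta$. The upper bound gives
\[
e^{-\nu}\eta'(\mu)G_C\le\Theta\Bigl(1-\frac{b\nu}{\eta'(\mu)+b\nu}\Bigr)\le(1-10.1\,\nu)\Theta.
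\]
Substitute both into~\eqref{eq:PC} for a class with $P_C=P$. We obtain $(1-2t\nu)\gamma P\le(1-\nu)\Theta$, and hence $\gamma P\le\Theta$.

Now let $C$ be a class attaining $\Theta$, with $\mu,\nu,z$ as above. By part~1 of Lemma~\ref{lem:tools}, \eqref{eq:own} and $e^\nu-1\le\nu e^\nu$,
\[
\gamma\bigl(F(y)-F(y-z^C)\bigr)\le\nu e^\nu\Theta+\eta(\mu)G_C=\bigl(\eta(\mu)+\nu\eta'(\mu)+b\nu^2\bigr)G_C\le\eta(t)G_C=\gamma G_C.
\]
The last inequality is Taylor's theorem with $\eta''\ge2b$. Thus~\eqref{eq:change} is nonnegative for the best element of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
The initial value is $F(tx)$ and the final value is $f(S)$. There are at most $k$ iterations, each with at most $n^2$ candidates. If all estimates are accurate to within $\e f(O)/(2k)$, Lemma~\ref{lem:key} shows that each iteration loses at most $\e f(O)/k$.
\end{proof}

\section{Distorted Pipage Rounding}\label{sec:pipage}

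\begin{theorem}\label{thm:pipage}
For every $\gamma\in(0,1)$ there is a $t>s_\gamma$ such that rounding is possible at time $t$ in every matroid.
\end{theorem}

The analyses in~\cite{TW,FQ} control an exchange by applying~\eqref{eq:ws} to the two exchanged elements. We use the fact that this inequality cannot be tight for all pairs within a triple.

Fix a smooth nonzero function $\zeta:[0,1]\to[0,1]$, supported in $[1/4,3/4]$, with $\zeta(w)=\zeta(1-w)$. For $0<\delta\le1/2$, define
\[
\kappa(w)=\frac{1-\delta\zeta(w)}{1-\delta\int_0^1\zeta}\,\ln\frac{2-\gamma}\gamma,\qquad U(w)=\gamma\exp\Bigl(\int_0^w\kappa\Bigr),\qquad\theta(w)=\frac{U(w)-\gamma}{2(1-\gamma)}.
\]
Then $\theta(0)=0$, $\theta(1)=1$, and $t:=\theta'(0)=s_\gamma/(1-\delta\int_0^1\zeta)>s_\gamma$. Also
\[
\theta'=\frac{\kappa U}{2(1-\gamma)},\qquad\theta''=\Bigl(\kappa+\frac{\kappa'}\kappa\Bigr)\theta'.
\]
For small $\delta$, the function $\theta$ is convex, so $\theta(w)\ge tw$.

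Replace $f(S)$ by $f(S)+\sigma|S|$, where $\sigma=\e\max_ef(e)/n$. This preserves~\eqref{eq:ws}, and raises each value by at most $\e f(O)$. Let $\bar F(p)$ be the expected value of a set containing each $e$ independently with probability $p_e$. Our potential is
\[
\Phi(x)=\bar F\bigl((\theta(x_e))_{e\in X}\bigr).
\]
It equals $f$ at integral points, and $\Phi(x)\ge\bar F(tx)\ge F(tx)$. Let $\lambda_a=\partial_a\Phi(x)$, and let $D_{ab}$ be the second derivative of $\Phi$ at $x$ in direction $\one_a-\one_b$.

\begin{lemma}\label{lem:convex}
There are $\delta,K>0$, depending only on $\gamma$, with the following property. Suppose that $|T|\ge2$, that $x(T)$ is an integer, and that $0<x_e<1$ on $T$. Let $\Delta=\max_{a,b\in T}|\lambda_a-\lambda_b|$. Then $D_{ab}\ge\sigma/K-K\Delta$ for some distinct $a,b\in T$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Below, $K$ may grow from line to line but does not depend on $\delta$. Subscripts on $\kappa,U,\theta'$ denote evaluation at the corresponding coordinate of $x$. Let $p_e=\theta(x_e)$, $u_a=\partial_a\bar F(p)$ and $J_{ab}=\partial_a\partial_b\bar F(p)$, so that $\lambda_a=\theta'_au_a$. For $a,b\notin A$, the slack in~\eqref{eq:ws} is
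\[
s(a,b\mid A)=f(a\mid A)+f(b\mid A)-\gamma f(\{a,b\}\mid A)\ge2(1-\gamma)\sigma.
\]
Let $s_{ab}$ be its expectation when $A\subseteq X\setminus\{a,b\}$ is sampled according to $p$. Since $\E f(a\mid A)=u_a-p_bJ_{ab}$, we have
\[
s_{ab}=(1-\gamma)(u_a+u_b)-\tfrac12(U_a+U_b)J_{ab}.
\]
Use this to eliminate $J_{ab}$ from $D_{ab}=\theta_a''u_a+\theta_b''u_b-2\theta_a'\theta_b'J_{ab}$:
\[
D_{ab}=\Bigl(\kappa_a+\frac{\kappa'_a}{\kappa_a}\Bigr)\lambda_a+\Bigl(\kappa_b+\frac{\kappa'_b}{\kappa_b}\Bigr)\lambda_b-2\,\frac{\kappa_bU_b\lambda_a+\kappa_aU_a\lambda_b}{U_a+U_b}+\frac{4\theta'_a\theta'_b}{U_a+U_b}s_{ab}.
\]
As $|\lambda_a-\lambda_b|\le\Delta$, it follows that
\begin{equation}\label{eq:D}
D_{ab}\ge c_{ab}\lambda_a+\frac{s_{ab}}K-K\Delta,\qquad c_{ab}=\frac{\kappa_a'}{\kappa_a}+\frac{\kappa_b'}{\kappa_b}+(\kappa_a-\kappa_b)\frac{U_b-U_a}{U_a+U_b}.
\end{equation}
Always $|c_{ab}|\le K\delta$. Moreover $c_{ab}=0$ if $x_a+x_b=1$, or if both coordinates lie outside $[1/4,3/4]$. If $T$ contains such a pair, we are done.

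Otherwise $|T|\ge3$, and at most one coordinate in $T$ lies outside $[1/4,3/4]$. Take distinct $a,b,c\in T$, with $x_c$ the largest of the three. Then $x_c\ge1/4$ and $x_a,x_b\le3/4$, so $p_c$, $1-p_a$ and $1-p_b$ are at least $1/K$. Let $\hat f(Q)=\E f(Q\mid A)$, where $A\subseteq X\setminus\{a,b,c\}$ is sampled according to $p$, and let $\hat s$ be the slack for $\hat f$. Then
\[
s_{ab}\ge p_c\,\hat s(a,b\mid c),\qquad s_{ac}\ge(1-p_b)\,\hat s(a,c\mid\emptyset),\qquad s_{bc}\ge(1-p_a)\,\hat s(b,c\mid\emptyset).
\]
Expanding and applying~\eqref{eq:ws} to the triple gives
\begin{align*}
\gamma\hat s(a,b\mid c)+\hat s(a,c\mid\emptyset)+\hat s(b,c\mid\emptyset)&=\hat f(a)+\hat f(b)+\bigl(1+(1-\gamma)^2\bigr)\hat f(c)-\gamma^2\hat f(\{a,b,c\})\\
&\ge\gamma(1-\gamma)\hat f(\{a,b,c\}).
\end{align*}
Each of $u_a,u_b,u_c$ is at most $\hat f(\{a,b,c\})$. So one of the three pairs has expected slack at least $\max\{\lambda_a,\lambda_b,\lambda_c\}/K$. For small enough $\delta$, half of the slack term in~\eqref{eq:D} then absorbs the first term, and the claim follows.
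\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pipage}]
By repeating the given bases, we may assume that $m$ is a sufficiently large constant times $f(X)/\sigma$, or more. We run a local search for $\Phi$ on the points of the base polytope whose coordinates are multiples of $1/m$. A move adds $(\one_a-\one_b)/m$, and its feasibility can be tested in polynomial time~\cite{Cun}.

Let $x$ be such a point that is not integral. The tight sets, those whose $x$-mass equals their rank, are closed under union and intersection. Each is therefore a union of consecutive differences of a fixed maximal chain of tight sets. Take a difference $T$ containing a fractional coordinate. Then $x(T)$ is an integer, $|T|\ge2$, and no tight set separates two elements of $T$. No $x_e$ with $e\in T$ is $0$ or $1$, since otherwise $X-e$ or $\{e\}$ would be tight. Every non-tight set has slack at least $1/m$, so all moves within $T$ are feasible.

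The second and third derivatives of $\Phi$ along a move are $\mathcal O(f(X))$. If $\Delta\ge\sigma/(2K^2)$, some move gains at least $\Delta/m-\mathcal O(f(X)/m^2)$. Otherwise Lemma~\ref{lem:convex} gives a pair with $D_{ab}\ge\sigma/(2K)$. The better of its two moves gains at least $\sigma/(4Km^2)-\mathcal O(f(X)/m^3)$. In either case the gain is $\Omega(\sigma/m^2)$, which sampling can detect.

Since $0\le\Phi\le f(X)$, the search reaches a base $B$ in polynomially many steps. Its value is at least the initial potential, and hence at least $F(tx)$. Removing the term $\sigma|B|$ loses at most $\e f(O)$.
\end{proof}

\section{How large can the ratio be?}\label{sec:hard}

For $v\in(\gamma,1)$, define
\[
w_-=\frac\gamma v,\qquad w_+=\frac{2-\gamma}v,\qquad q=\frac{v-\gamma}{2(1-\gamma)},\qquad T(v)=\max_{\tau\ge0}\Bigl(\tau+\frac{\gamma-\eta(\tau)}v\Bigr).
\]
Note that $(1-q)w_-+qw_+=1$.

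\begin{theorem}\label{thm:hard}
Suppose that $qw_+<q^\gamma$. For every $\e>0$, achieving the ratio $1-e^{-\gamma T(v)}+\e$ for partition matroids requires $2^{\Omega(n)}$ value queries. For every $\gamma\in(0,1)$, some such $v$ has $T(v)<1$. For $\gamma\le1/16$, some such $v$ has $T(v)=t_\gamma$.
\end{theorem}

Assume for now that $qw_+<q^\gamma$. Let $\ell(y)=\max\{w_-y,\,1-w_+(1-y)\}$, which is linear on each side of $y=1-q$. The convex function $1-(1-y)^\gamma$ is at most $\ell(y)$ at $y=0,1-q,1$. Hence
\begin{equation}\label{eq:ell}
1-(1-y)^\gamma\le\ell(y)\qquad\text{for all }y\in[0,1].
\end{equation}

We first construct the function that an algorithm will see. It depends only on the vector $a\in\mathbb Z_+^k$ that counts the chosen elements in each of $k$ blocks. For a large constant $L$, let
\[
\Lambda_\tau(a)=\frac1{vk}\sum_{i=1}^k\E h(a_i+\Pi_\tau)-\tau,\qquad g(a)=-\frac1L\ln\frac{\int_0^\infty e^{-L\Lambda_\tau(a)}\,d\tau}{\int_0^\infty e^{-L\Lambda_\tau(0)}\,d\tau}.
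\]
The integrals converge because $v<1$. Up to a constant, $g$ is a smoothed version of $\min_\tau\Lambda_\tau$. Let $w_i(a)$ be the average of $\frac1v\E[h(a_i+\Pi_\tau+1)-h(a_i+\Pi_\tau)]$ when $\tau$ has density proportional to $e^{-L\Lambda_\tau(a)}$.

\begin{lemma}\label{lem:g}
For all $a,b\in\mathbb Z_+^k$:
\begin{enumerate}
\item $w_-\le w_i(a)\le w_+$, and $\frac1k\sum_iw_i(a)\ge1$.
\item $\gamma\bigl(g(a+b)-g(a)\bigr)\le\frac1k\sum_ib_iw_i(a)$.
\item $(1-Lw_+/k)\,w_i(a)/k\le g(a+\one_i)-g(a)\le w_i(a)/k$.
\item $g(1,\dots,1)$ does not depend on $k$, and its limit as $L\to\infty$ is at most $T(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:g}]
The increments of $h$ are $\gamma,2-\gamma,1,1,\dots$, which gives the bounds on $w_i$. Next, $\frac1k\sum_iw_i(a)-1$ is the average of $\partial_\tau\Lambda_\tau(a)$. It is nonnegative because $\int_0^\infty(\partial_\tau\Lambda_\tau)e^{-L\Lambda_\tau}d\tau=e^{-L\Lambda_0}/L$.

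For parts~2 and~3, write $g(a+b)-g(a)=-\frac1L\ln\E_\tau e^{-LY}$, where $Y=\Lambda_\tau(a+b)-\Lambda_\tau(a)$ and $\tau$ has the same density. By Jensen's inequality this is at most $\E_\tau Y$. Part~2 now follows from $\gamma(h(j+l)-h(j))\le l(h(j+1)-h(j))$, which holds for all $j,l\ge0$. For $b=\one_i$ we have $\E_\tau Y=w_i(a)/k$ and $0\le Y\le w_+/k$. The lower bound in part~3 then follows from $-\ln s\ge1-s$ and $1-e^{-s}\ge s-s^2$.

Finally, as $L\to\infty$, the value $g(1,\dots,1)$ tends to
\[
\min_\tau\Lambda_\tau(1,\dots,1)-\min_\tau\Lambda_\tau(0)\le\frac\gamma v-\min_\tau\Bigl(\frac{\eta(\tau)}v-\tau\Bigr)=T(v).\qedhere
\]
\end{proof}

Now take $k$ blocks of capacity one, each with $N$ elements, and let $O$ contain one element from each block. Write $c(S)$ for the count vector of $S$, and $y(S)=|S\cap O|/k$. Define
\[
f_0(S)=1-e^{-\gamma g(c(S))},\qquad f_1(S)=1-(1-y(S))^\gamma e^{-\gamma g(c(S\setminus O))}.
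\]
The function $f_0$ does not reveal $O$, while $f_1(O)=1$. To join them, fix a small $\xi>0$ and let $\vartheta(y)$ be $\xi\ln(\xi/y)$ truncated to $[0,1]$. Then $\vartheta=1$ on $[0,y_0]$, where $y_0=\xi e^{-1/\xi}$, and $\vartheta=0$ on $[\xi,1]$. Moreover,
\begin{equation}\label{eq:slow}
0\le y\bigl(\vartheta(y)-\vartheta(y')\bigr)\le\xi(y'-y)\qquad\text{for }y\le y'.
\end{equation}
Our objective is
\[
f(S)=\vartheta(y(S))f_0(S)+\bigl(1-\vartheta(y(S))\bigr)f_1(S).
\]
It satisfies $f(\emptyset)=0$ and $f(O)=1$. In the next lemma, implied constants depend only on $\gamma$ and $v$.

\begin{lemma}\label{lem:valid}
For small $\xi$ and $k\ge\max\{L/\xi,2/y_0\}$, the function $f$ is monotone and $(1-\mathcal O(\xi))\gamma$-weakly submodular.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Fix $A\subseteq B$. Put $y=y(A)$, $y'=y(B)$, $\vartheta=\vartheta(y)$ and $\vartheta'=\vartheta(y')$. For $j=0,1$, let $Z_j=1-f_j(A)$ and $\Sigma_j=\sum_{e\in B\setminus A}f_j(e\mid A)$. We may assume $y<1$, as otherwise $f=1$ on all supersets of $A$.

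For $e\notin A$ in block $i$, write $w_e=w_i(c(A))$. Part~3 of Lemma~\ref{lem:g} gives
\begin{equation}\label{eq:marg}
f_0(e\mid A)\ge(1-\mathcal O(\xi))\,\gamma Z_0w_e/k.
\end{equation}
For $e\notin O$, the same bound holds for $f_1$, with $Z_1$ and $w_i(c(A\setminus O))$. For $e\in O$, the inequality $1-(1-s)^\gamma\ge\gamma s$ gives $f_1(e\mid A)\ge\gamma Z_1/(k(1-y))$.

We will repeatedly use
\begin{equation}\label{eq:prod}
1-(1-u)^\gamma e^{-s}\le\bigl(1-(1-u)^\gamma\bigr)+s\le u+s\qquad(0\le u\le1,\ s\ge0).
\end{equation}
Take $u=0$ for $f_0$, and $u=(y'-y)/(1-y)$ for $f_1$. Together with part~2 of Lemma~\ref{lem:g} and the marginal bounds above, this gives
\begin{equation}\label{eq:each}
\gamma\bigl(f_j(B)-f_j(A)\bigr)\le(1+\mathcal O(\xi))\Sigma_j\qquad(j=0,1).
\end{equation}
If $y\ge\xi$, then $f=f_1$ on all supersets of $A$, and we are done. So assume $y<\xi$.

For any $S$ with $y(S)\le2\xi$, part~3 of Lemma~\ref{lem:g} shows that
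\begin{equation}\label{eq:close}
1-f_1(S)=\bigl(1+\mathcal O(y(S))\bigr)\bigl(1-f_0(S)\bigr).
\end{equation}
In particular, both $f_0(e\mid A)$ and $f_1(e\mid A)$ are $\Omega(Z_0/k)$ for every $e\notin A$.

We next compare $f_1(B)$ with $f_0(A)$. Let $B'=(B\setminus A)\setminus O$. Then $c(B\setminus O)\le c(A)+c(B')$, and $g$ is monotone. By~\eqref{eq:prod}, \eqref{eq:ell} and part~2 of Lemma~\ref{lem:g},
\[
f_1(B)-f_0(A)\le Z_0\Bigl(\ell(y')+\frac1k\sum_{e\in B'}w_e\Bigr).
\]
The elements of $(B\setminus A)\cap O$ lie in $k(y'-y)$ distinct blocks. By part~1 of Lemma~\ref{lem:g}, the sum of $w_e/k$ over them is at least $\ell(y'-y)\ge\ell(y')-w_+y$. With~\eqref{eq:marg}, this gives
\begin{equation}\label{eq:cross}
\gamma\bigl(f_1(B)-f_0(A)\bigr)\le(1+\mathcal O(\xi))\Sigma_0+\mathcal O(yZ_0).
\end{equation}
Now write
\[
f(B)-f(A)=\vartheta'\bigl(f_0(B)-f_0(A)\bigr)+(1-\vartheta)\bigl(f_1(B)-f_1(A)\bigr)+(\vartheta-\vartheta')\bigl(f_1(B)-f_0(A)\bigr).
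\]
Apply~\eqref{eq:each} and~\eqref{eq:cross}. By~\eqref{eq:slow}, the additive error is $\mathcal O(\xi(y'-y)Z_0)$, while both $\Sigma_j$ are $\Omega((y'-y)Z_0)$. Therefore
\begin{equation}\label{eq:total}
\gamma\bigl(f(B)-f(A)\bigr)\le(1+\mathcal O(\xi))\bigl(\vartheta\Sigma_0+(1-\vartheta)\Sigma_1\bigr).
\end{equation}

It remains to bound the marginals of $f$. We have
\[
f(e\mid A)=\vartheta f_0(e\mid A)+(1-\vartheta)f_1(e\mid A)+\bigl(\vartheta-\vartheta(y(A+e))\bigr)\bigl(f_1(A+e)-f_0(A+e)\bigr).
\]
The last term vanishes unless $y+1/k>y_0$, in which case $y(A+e)\le2y$. By~\eqref{eq:slow} and~\eqref{eq:close}, its absolute value is then $\mathcal O(\xi Z_0/k)$. So $f(e\mid A)$ is at least $1-\mathcal O(\xi)$ times the sum of the first two terms. This proves monotonicity and, with~\eqref{eq:total}, weak submodularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $L$ so that $g(1,\dots,1)\le T(v)+\xi$, and use the objective $\tilde f=\min\{f,1-\xi\}$. Truncation preserves~\eqref{eq:ws}: if some $A+e$ reaches the cap, its marginal alone bounds the total gain, and otherwise the marginals are unchanged.

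By Lemma~\ref{lem:g}, there is a constant $C$, independent of $k$ and $N$, such that $f(S),f_0(S)\ge1-\xi$ whenever $|S|\ge Ck$. Take $N=\lceil2C/y_0\rceil$, and choose $O$ uniformly at random. For a fixed $S$ with $|S|<Ck$, we have $\E y(S)\le y_0/2$. By Hoeffding's inequality, $y(S)\le y_0$ except with probability $e^{-y_0^2k/2}$. So every fixed $S$ satisfies $\tilde f(S)=\min\{f_0(S),1-\xi\}$ except with this probability.

Fix the random bits of an algorithm, and count its output as one of its $Q$ queries. Except with probability $Qe^{-y_0^2k/2}$, it behaves as it would on $\min\{f_0,1-\xi\}$. It then returns a set of value at most $1-e^{-\gamma(T(v)+\xi)}$, whereas $\tilde f(O)=1-\xi$. Note that $n=Nk$ with $N$ constant.

The hypothesis $qw_+<q^\gamma$ is strict, and all parameters are continuous in $\gamma$. We may therefore run the construction with a slightly larger $\gamma$, and then take $\xi$ small enough to absorb the loss in Lemma~\ref{lem:valid}. This proves the first claim.

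The hypothesis is equivalent to
\begin{equation}\label{eq:H}
\gamma+2(1-\gamma)q-(2-\gamma)q^{1-\gamma}>0.
\end{equation}
This holds for small $q$, that is, for $v$ close to $\gamma$. Moreover $T(v)<1$ for every $v\in(\gamma,1)$. Indeed, for $\tau<1$, the bound $\eta(\tau)\ge\gamma\tau$ shows that the maximand is at most $\tau+(1-\tau)\gamma/v<1$. At $\tau=1$ it is below $1$ because $\eta(1)>\gamma$, and afterwards it decreases.

Finally, let $\gamma\le1/16$ and $v=\eta'(t_\gamma)\in(\gamma,1)$. Since $\eta'<v$ before $t_\gamma$ and $\eta'>v$ after it, $T(v)=t_\gamma$. Also $v\le\gamma+2(1-\gamma)t_\gamma$, so $q\le t_\gamma<r$, where $r=\sqrt\gamma\le1/4$. The left side of~\eqref{eq:H} is convex in $q$ and vanishes at $q=1$. It thus suffices to check~\eqref{eq:H} at $q=r$, where it reads
\[
r^{-r^2}<1+\frac{r(1-r)}{2-r^2}.
\]
As $r\ln(1/r)\le0.347$, the left side is at most $e^{0.347r}\le1+0.365r$. The right side is at least $1+0.375r$.
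\end{proof}

\section{Conclusion}

The optimal ratio for $\gamma$-weakly submodular maximization under a matroid constraint has order $\gamma^{3/2}$, and equals $\alpha_\gamma$ for small $\gamma$. For every $\gamma<1$, matroid constraints are strictly harder than cardinality constraints. Three questions remain open.
\begin{itemize}
\item Is rounding possible at time $t_\gamma$ in every matroid for every $\gamma$? Our proof needs $\gamma$ to be small in order to control interactions between different parallel classes.
\item Is $\alpha_\gamma$ an upper bound for every $\gamma$? Our construction with $v=\eta'(t_\gamma)$ is limited by~\eqref{eq:H}. We conjecture that both answers are yes.
\item What is the optimal ratio as a function of both $\gamma$ and $\beta$?
\end{itemize}

\appendix
\section{Basic estimates and continuous greedy}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:t}]
The inequality $\ln\frac{1+s}{1-s}>2s$ at $s=1-\gamma$ gives $s_\gamma>\gamma$. Let $r=\sqrt{\gamma/(2-\gamma)}$. Then $2\ln(1/r)<1/r-r$ gives $s_\gamma<r$.

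For $t>0$ we have $\eta(t)<\gamma t+(1-\gamma)t^2$. Since $(1-\gamma)r^2=\gamma(1-r^2)/2<\gamma(1-r)$, it follows that $\eta(r)<\gamma$. The same bound gives $\eta(\sqrt\gamma-\gamma)<\gamma$. Finally, $\eta(\sqrt\gamma)>\gamma$ is equivalent to $e^{\sqrt\gamma}>1+\sqrt\gamma$. As $\eta$ is increasing, the lemma follows.
\end{proof}

\paragraph{Sampling.} By~\eqref{eq:ws}, we have $f(X)\le(n/\gamma)\max_ef(e)\le(n/\gamma)f(O)$. Every quantity we estimate is the mean of an easily sampled variable in $[0,f(X)]$. By Hoeffding's inequality, polynomially many samples give any additive accuracy $f(O)/\mathrm{poly}(n,1/\e)$, simultaneously for polynomially many estimates, with high probability.

\begin{proof}[Proof of Lemma~\ref{lem:cg}]
Start from $y=0$. In each of $m$ steps, choose a base $B$ of maximum weight for the estimated weights $\partial_eF(y)$, and add $(t/m)\one_B$ to $y$. By~\eqref{eq:ws} and monotonicity,
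\[
\sum_{e\in O}\partial_eF(y)\ge\gamma\bigl(f(O)-F(y)\bigr).
\]
For each $e\in B$, the step adds exactly one point to $R(y)$, namely $e$, with probability $e^{-tk/m}t/m\ge(1-k/m)t/m$. Suppose that the estimates are accurate to within $\e f(O)/(4k)$. Then $F$ increases by at least
\[
\Bigl(1-\frac km\Bigr)\frac{\gamma t}m\bigl(f(O)-F(y)\bigr)-\frac{\e}{2m}f(O).
\]
After $m\ge2k/\e$ steps, $f(O)-F(y)\le\bigl(e^{-(1-k/m)\gamma t}+\e/2\bigr)f(O)\le(e^{-\gamma t}+\e)f(O)$.
\end{proof}

\end{document}
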